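\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\CB{{\mathcal{B}}}
\def\CC{{\mathcal{C}}}
\def\CH{{\mathcal{H}}}
\def\CN{{\mathcal{N}}}
\def\CU{{\mathcal{U}}}
\def\Fg{{\mathfrak{g}}}
\def\Fu{{\mathfrak{u}}}
\def\HHH{\operatorname{H}\nolimits}
\def\Hom{\operatorname{Hom}\nolimits}
\def\End{\operatorname{End}\nolimits}
\def\Ext{\operatorname{Ext}\nolimits}
\def\hExt{\widehat{\operatorname{Ext}}{}}
\def\ind{\operatorname{ind}\nolimits}
\def\ev{\operatorname{ev}\nolimits}
\def\wfd{\operatorname{wfd}\nolimits}
\def\St{\operatorname{St}\nolimits}

\title{Lifting endotrivial modules for Frobenius kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlson and Nakano asked whether every endotrivial module for a Frobenius kernel $G_r$ of a reductive group $G$ is the restriction of a $G$-module. We show that the answer is negative in every characteristic. For $SL_3$ in characteristic two we give an explicit infinite family of endotrivial $G_1$-modules that do not lift. For each prime $p$ we prove that there are $N$ and $r$ such that infinitely many syzygies of the trivial module over $(SL_N)_r$ do not lift to $SL_N$. In the other direction, if $p\geq 3h-3$ and the Lusztig character formula holds, then all syzygies of the trivial $G_1$-module lift.
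\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$, and let $G_r$ be its $r^{th}$ Frobenius kernel. A finite dimensional $G_r$-module $M$ is endotrivial if $M^*\otimes M$ is the direct sum of the trivial module and a projective module. The basic examples are the syzygies $\Omega^n(k)$ of the trivial module. We say that a $G_r$-module \emph{lifts} if it is the restriction of a rational $G$-module. Throughout, the derived group of $G$ is simply connected. Without this assumption even simple modules need not lift.

Simple $G_r$-modules lift, by the theorems of Curtis and Steinberg. Humphreys and Verma \cite{HV} raised the same question for projective indecomposable modules. Ballard \cite{Ba} and Jantzen \cite{Jan1} gave an affirmative answer in large characteristic, and the bound was lowered to $p\geq 2h-4$ in \cite{BNPS2}, where $h$ is the Coxeter number. In rank two the answer is affirmative for all primes \cite{BNPS1,DG}. With this history in view, Carlson and Nakano asked whether every endotrivial $G_r$-module lifts \cite[Section 10, (1)]{CN1}. In \cite{CN2} they proved that an endotrivial module is isomorphic to all of its conjugates under $G$, and that $\Omega^n(k)$ lifts after a projective module is added. They settled the question affirmatively for $(SL_2)_1$. They also showed that, for $SL_3$ and $p=2$, the second syzygy of $k$ over $B_1$ does not lift to the Borel subgroup $B$.

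The purpose of this paper is to answer the question of Carlson and Nakano. The answer is negative in every characteristic, and the failure already occurs for syzygies of the trivial module. The obstruction comes from Mumford's observation that a line bundle on the flag variety of $SL_3$ can have two nonzero cohomology groups in characteristic $p$ (see \cite{Gr,A}).

The results are arranged as follows. Section 2 contains notation and two general lemmas. In Section 3 we construct, for every $p$, a tilting module for $G=SL_3$ whose $G_1$-cohomology has a nonzero $G$-invariant class of positive degree. This may be compared with van der Kallen's example \cite{vdK} of a module with a good filtration whose $G_1$-fixed points have none. In Section 4 we take $p=2$, so that the natural module $V$ of $SL_3$ is endotrivial. We prove that
\[
\Omega^{a-b}(V^{\otimes (a+b+3)}) \quad\text{does not lift if}\quad 2^s\leq b<a\leq 2^{s+1}-2
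\]
(Theorem \ref{sl3}). The first such module is $\Omega(V^{\otimes 12})$. All projective $G_1$-modules lift for this group, so the obstruction is independent of the problem of Humphreys and Verma.

In Sections 5 and 6 the invariant class of Section 3 is carried to larger groups, by way of the centralizer of a generic element of the restricted nullcone. The conclusion is that \emph{for every prime $p$ there are $N\leq 3p^4$ and $r\leq 5$ such that $\Omega^n(k)$, taken over $(SL_N)_r$, fails to lift for infinitely many $n$} (Theorem \ref{main}). The proof produces a list of five pairs $(N,r)$ and shows that at least one of them has this property. It does not decide which one.

Section 7 shows that for $r=1$ these phenomena are confined to primes that are small relative to the root system. If $p\geq 3h-3$ and the Lusztig character formula holds, then the whole minimal resolution of the trivial $G_1$-module lifts (Theorem \ref{positive}). The case of a fixed group, large $p$ and $r\geq 2$ is not settled here. It is among the problems listed in the last section.

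\section{Notation and preliminaries}

We follow the conventions of \cite{Jan}. All groups are defined and split over ${\mathbb F}_p$. The Frobenius endomorphism is $F$, and $M^{(r)}$ is the pullback of $M$ along $F^r$. We identify $G/G_r$ with $G$ by means of $F^r$. The Borel subgroup $B$ corresponds to the negative roots, and $H^i(\lambda)=R^i\ind_B^G\lambda$. The simple, induced and Weyl modules are $L(\lambda)$, $\nabla(\lambda)$ and $\Delta(\lambda)$. For $n\neq 0$, the syzygy $\Omega^n(M)$ is taken over the Frobenius kernel under discussion and has no projective summand.

The $G$-module $\St_r\otimes\St_r^*$ maps onto $k$. Hence $k$ has a resolution by $G$-modules that are projective over $G_r$. Let $X_\bullet$ be the complete resolution obtained by splicing it with its dual. For a $G$-module $M$ and a bounded complex $C$ of $G$-modules, the Tate cohomology $\hExt^j_{G_r}(M,C)$ is computed by $\Hom_{G_r}(X_\bullet\otimes M,C)$, and so it is a $G$-module. It agrees with $\Ext^j_{G_r}(M,C)$ when $j$ exceeds every degree in which $C$ has cohomology. The same remarks apply to a parabolic subgroup $P\supseteq B$.

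Two standard facts are used repeatedly. For a $G$-module $M$ and a $P$-module $N$,
\begin{equation}\label{induce}
R\Hom_{G_1}(M,R\ind_P^GN)\ \cong\ R\ind_P^G\,R\Hom_{P_1}(M,N)
\end{equation}
\cite[I.6.12, II.12.2]{Jan}. Also, $\HHH^*(B,\lambda)=0$ unless $\lambda\leq 0$ \cite[II.4.10]{Jan}.

\begin{lemma}\label{lift}
Let $N$ be a $G$-module that is endotrivial over $G_r$. Let $n>0$, and let $M$ be a lift of $\Omega^n(N)$. Then $\Ext^n_{G_r}(N,M)$ is spanned by a single class $\gamma_0$, which is an isomorphism in the stable category. After $M$ is twisted by a character of $G/G_r$, the class $\gamma_0$ is $G$-invariant. If $L$ is a $G$-module that is simple over $G_r$, then there are isomorphisms of $G$-modules
\[
\Hom_{G_r}(M,L)=\hExt^0_{G_r}(M,L)\ \cong\ \Ext^n_{G_r}(N,L),\qquad \phi\mapsto\phi\gamma_0 .
\]
\end{lemma}

\begin{proof}
We have $\Ext^n_{G_r}(N,M)\cong\hExt^0_{G_r}(N,N)\cong k$, and $G/G_r$ acts on this space by a character. A nonzero map $M\to L$ that factors through a projective module lifts to a surjection onto the projective cover of $L$. This is impossible because $M$ has no projective summand.
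\end{proof}

We always normalize lifts so that $\gamma_0$ is invariant. The dual argument shows that $\Hom_{G_r}(L,M)=\hExt^0_{G_r}(L,M)$.

Let $\Fg=\operatorname{Lie}G$. There is a natural algebra map $S(\Fg^*)^{(1)}\to\HHH^*(G_1,k)$ that doubles degrees. The idea of the next lemma, cutting down by a Steinberg module of a Levi subgroup, is taken from \cite{BNPP}.

\begin{lemma}\label{steinberg}
Let $P=L_J\ltimes U_J$ be a parabolic subgroup and $\Fu=\operatorname{Lie}U_J$. Let $M$ be a $P$-module, and let $\Sigma$ be an $L_J$-module that is simple and projective over $(L_J)_1$. Suppose that the Chevalley--Eilenberg complex
\[
\Hom_{(L_J)_1}(\Lambda^\bullet\Fu\otimes M,\Sigma)
\]
has cohomology only in degree $\ell$, and that this cohomology is the trivial module. Then $\Ext^{\ell+2i}_{P_1}(M,\Sigma)\cong S^i(\Fu^*)^{(1)}$ for $i\geq0$, and all other Ext groups vanish. The isomorphism respects the actions of $P$ and $S(\Fg^*)^{(1)}$.
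\end{lemma}

\begin{proof}
Because $\Sigma$ is injective over $(L_J)_1$, the Ext groups are the $(L_J)_1$-fixed points of $\HHH^*((U_J)_1,M^*)\otimes\Sigma$. Apply the exact functor $(-\otimes\Sigma)^{(L_J)_1}$ to the spectral sequence
\[
S(\Fu^*)^{(1)}\otimes\HHH^*(\Fu,M^*)\ \Longrightarrow\ \HHH^*((U_J)_1,M^*)
\]
of \cite{FP2} (see also \cite[I.9.20]{Jan}). What remains lies in degrees of one parity. So the abutment is free of rank one over $S(\Fu^*)^{(1)}$, on a $P$-invariant generator. The algebra $S(\Fg^*)^{(1)}$ acts through its $P$-equivariant surjection onto $S(\Fu^*)^{(1)}$.
\end{proof}

In applying the lemma, note that the complex sees exactly those $L_J$-composition factors of $\Lambda^\bullet\Fu\otimes M$ that have the form $\Sigma\otimes L_J(\nu)^{(1)}$.

\section{Cohomology of tilting modules over $SL_3$}

In this section $G=SL_3$ and $p$ is arbitrary. The simple roots are $\alpha$ and $\beta$, and $\theta=\alpha+\beta$. Weights are written in terms of the fundamental weights. The natural module is $V=\nabla(1,0)$. Let $P$ be the minimal parabolic subgroup attached to $\alpha$. Then $G/P={\mathbb P}^2$ and $S^i(\Fu^*)=\ind_B^P(i\theta)$.

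The nonvanishing in the following lemma is due to Griffith \cite{Gr} and Andersen \cite{A}.

\begin{lemma}\label{mumford}
Let $q$ be a power of $p$, let $q\leq b\leq a\leq 2q-2$, and put $\lambda=(a,-b-2)$. Then $H^2(\lambda)\neq0$, and each of its weights is at most
\[
(0,\,2b-a-2)\ =\ \lambda+(b-a)\alpha+(2b-a)\beta .
\]
\end{lemma}

\begin{proof}
By Serre duality, $H^2(\lambda)^*\cong H^1(-a-2,b)=\ind_P^GD$, where $D=R^1\ind_B^P(-a-2,b)$. Over the $SL_2$ attached to $\alpha$, the module $D$ is the Weyl module $\Delta(a)$. Its weights are $(2c-a-2,\,b-c)$ for $1\leq c\leq a+1$. A simple $P$-module has nonzero induction precisely when its highest weight is dominant, and here that forces $c\leq b$. So all weights of $\ind_P^GD$ are at most $(2b-a-2,0)$. Dualizing gives the bound.

The $SL_2$-module $\nabla(a)$ maps onto the degree $a$ part of $k[y,z]/(y^q,z^q)$, which is $\Delta(2q-2-a)$. Dually, $\Delta(a)$ has a simple submodule of highest weight $2q-2-a$. In $D$ this submodule has the dominant highest weight $(2q-a-2,\,b-q)$. Hence $\ind_P^GD\neq0$.
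\end{proof}

For $d\in{\mathbb Z}$ put
\[
\Sigma_d=\ind_B^P(p-1,d),\qquad I(d)=R\ind_P^G\Sigma_d .
\]
Each $\Sigma_d$ is a Steinberg module for the Levi subgroup. The complex $I(0)$ is the module $T_0=S^{p-1}V$, which is a direct summand of $V^{\otimes(p-1)}$.

\begin{lemma}\label{ext}
For $e\in{\mathbb Z}$, the groups $\Ext^*_{P_1}(T_0,\Sigma_{-pe})$ vanish in odd degrees. For $i\geq 0$,
\[
\Ext^{2i}_{P_1}(T_0,\Sigma_{-pe})\ \cong\ \bigl(\ind_B^P(i,\,i-e)\bigr)^{(1)}.
\]
\end{lemma}

\begin{proof}
Twisting by a character reduces us to $e=0$, and we check the hypothesis of Lemma \ref{steinberg} with $\ell=0$. Write the weights of $\Lambda^\bullet\Fu\otimes T_0$, shifted by $\rho=(2,1,0)$, as triples $(x_1,x_2,x_3)$. Each has sum $p+2$, with $x_1\leq p+1$ and $x_2\geq0$. The highest weight of a relevant composition factor satisfies $x_1-x_2\in p{\mathbb Z}_{>0}$ and $x_2-x_3\equiv1\pmod p$.

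One solution is $(p+1,1,0)$. It occurs once, in degree zero, and contributes the trivial module. The only other solution is $(p,0,2)$, when $p=3$. It occurs once in degree one and once in degree two. These two factors cancel: the differential is injective on the Steinberg module in degree two, which is $\Lambda^2\Fu$ tensored with the top layer of $T_0$, because $\Fu$ annihilates no nonzero vector of that layer.
\end{proof}

\begin{prop}\label{invariant}
Let $q=p$ if $p$ is odd, and let $q=4$ if $p=2$. There is a tensor product $T$ of $(p-1)(3q+2)$ modules, each equal to $V$ or $V^*$, such that
\[
\HHH^{q-2}(G_1,T)^G\neq0 .
\]
\end{prop}

\begin{proof}
For bounded complexes of $G$-modules, write $C\preceq D$ if $\hExt^j_{G_1}(M,C)$ is a $G$-direct summand of $\hExt^j_{G_1}(M,D)$ for all $G$-modules $M$ and all $j$. This relation is transitive, and it is preserved by shifts and by tensoring with a module.

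Let $V_2$ be the two dimensional quotient of $V$ as a $P$-module, and put $J(d)=R\ind_P^G(V_2\otimes\Sigma_d)$. The $P$-composition series of $V$ and $V^*$ give triangles
\begin{gather}
I(d-1)\longrightarrow V\otimes I(d)\longrightarrow J(d)\longrightarrow I(d-1)[1],\label{tri1}\\
J(d-1)\longrightarrow V^*\otimes I(d)\longrightarrow I(d+1)\longrightarrow J(d-1)[1].\label{tri2}
\end{gather}
Write $(p-1,d)+\rho$ as a triple $(x+p,x,y)$, so that $x-y=d+1$. The outer terms of \eqref{tri1} lie in the linkage classes with residues $\{x,x,y+1\}$ and $\{x,x+1,y\}$ modulo $p$. For \eqref{tri2} the residues are $\{x,x-1,y\}$ and $\{x,x,y-1\}$. Hence both triangles split when $d\not\equiv-1\pmod p$.

When $d\equiv-1\pmod p$, the cohomology modules of $I(d)$ are projective over $G_1$ by the Andersen--Haboush theorem \cite[II.3.19]{Jan}. In that case \eqref{tri1} gives $I(d-1)[1]\preceq J(d)$.

Now let $d\equiv0\pmod p$. We obtain
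\[
I(d-2)[1]\ \preceq\ J(d-1)\ \preceq\ V^*\otimes I(d).
\]
Applying the split triangle \eqref{tri1} another $p-2$ times gives $I(d-p)[1]\preceq W\otimes I(d)$, where $W=V^*\otimes V^{\otimes(p-2)}$. Therefore
\begin{equation}\label{stable}
I(-pe)[e]\ \preceq\ W^{\otimes e}\otimes T_0\qquad(e\geq0).
\end{equation}

By \eqref{induce} and Lemma \ref{ext}, there is a spectral sequence converging to $\Ext^*_{G_1}(T_0,I(-pe))$ with $E_2^{j,2i}=H^j(i,i-e)$ and with zero odd rows. It degenerates, because $E_2^{j,*}=0$ for $j>2$. So $H^2(i,i-e)$ is a submodule of $\Ext^{2i+2}_{G_1}(T_0,I(-pe))$.

Take $e=3q$ and $i=2q-2$. Lemma \ref{mumford}, with $a=2q-2$ and $b=q$, says that $H^2(i,i-e)$ is nonzero and has only trivial composition factors. Since $2i+2>2$, this gives an invariant class in Tate cohomology. Since $2i+2-e=q-2>0$, it follows from \eqref{stable} that $\Ext^{q-2}_{G_1}(T_0,W^{\otimes 3q}\otimes T_0)$ has a nonzero invariant. Finally, replace $T_0$ by $V^{\otimes(p-1)}$.
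\end{proof}

The module $T$ is tilting, so $\HHH^{q-2}(G,T)=0$. Thus the invariant class does not come from $G$.

\section{Endotrivial modules over $SL_3$ in characteristic two}

We keep the notation of the last section and assume that $p=2$. Then $T_0=V$, and $V^*\otimes V\cong k\oplus\St_1$. So all of the modules $\Omega^n(V^{\otimes m})$ are endotrivial over $G_1$.

\begin{thm}\label{sl3}
Let $G=SL_3$ and $p=2$. Suppose that $2^s\leq b<a\leq2^{s+1}-2$. Then the indecomposable endotrivial $G_1$-module $\Omega^{a-b}(V^{\otimes(a+b+3)})$ does not lift to $G$.
\end{thm}

\begin{proof}
Suppose that $M$ is a lift. Put $e=a+b+2$ and $\lambda=(a,-b-2)=(a,a-e)$. Consider the complex of $P/P_1$-modules
\[
\CC=\Hom_{P_1}(X_\bullet\otimes M,\Sigma_0),
\]
with cohomology $\CH^j=\hExt^j_{P_1}(M,\Sigma_0)$. By \eqref{induce}, its terms are acyclic for induction, and
\[
R\ind_P^G\CC=\ind_P^G\CC=\Hom_{G_1}(X_\bullet\otimes M,V).
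\]

First we compute $\CH^j$ for $-2\leq j\leq0$. Restrict the map $V^*\otimes V\to V^*\otimes\Sigma_0$ to the traceless matrices $\St_1$. The kernel is $\Sigma_{-2}$, so the map is onto by a dimension count. Twisting by characters gives exact sequences of $P$-modules
\[
0\longrightarrow\Sigma_{d-2}\longrightarrow\St_1\otimes(0,d)\longrightarrow V^*\otimes\Sigma_d\longrightarrow0,
\]
whose middle terms are projective over $P_1$. We use the invariant class $\gamma_0$ of Lemma \ref{lift}, and then these sequences $e$ times. The result is an isomorphism of $P$-modules
\[
\CH^j\ \cong\ \hExt^{j+a-b}_{P_1}(V^{\otimes(e+1)},\Sigma_0)\ \cong\ \hExt^{j+2a+2}_{P_1}(V,\Sigma_{-2e}).
\]
By Lemma \ref{ext},
\[
\CH^{-2}\cong\ind_B^P\lambda,\qquad\CH^{-1}=0,\qquad\CH^0\cong\ind_B^P(\lambda+\theta).
\]

Let $\CC'=\tau_{\geq-2}\CC$. Since $R^j\ind_P^G=0$ for $j>2$, the map $\CC\to\CC'$ induces an isomorphism
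\begin{equation}\label{trunc}
\Hom_{G_1}(M,V)=\hExt^0_{G_1}(M,V)\ \cong\ R^0\ind_P^G\CC'.
\end{equation}
The right-hand side contains $R^2\ind_P^G\CH^{-2}=H^2(\lambda)$, which is nonzero by Lemma \ref{mumford}. Let $\mu$ be a maximal weight of $H^2(\lambda)$. Then there is a nonzero $G$-homomorphism $\Delta(\mu)\to\Hom_{G_1}(M,V)$.

Composing with the augmentation $X_0\to k$ turns this homomorphism into a map of complexes $\Delta(\mu)\to\ind_P^G\CC$. By \eqref{trunc}, the induced morphism $\Delta(\mu)\to R\ind_P^G\CC'$ is nonzero on cohomology. By adjunction there is a nonzero morphism $\Delta(\mu)\to\CC'$ in the derived category of $P$-modules. Consequently, one of the groups
\[
\Ext^2_B(\Delta(\mu),\lambda),\qquad\Hom_B(\Delta(\mu),\lambda+\theta)
\]
is nonzero. Either case forces $\lambda\leq\mu$. But Lemma \ref{mumford} shows that the coefficient of $\alpha$ in $\mu-\lambda$ is at most $b-a<0$. This is a contradiction.
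\end{proof}

\section{The first Frobenius kernel of $GL_{pm}$}

Again $p$ is arbitrary. In this section $G=GL_N$ with $N=pm$, and the natural module is $V=k^p\otimes k^m$. Let $e_1,\dots,e_p$ be the standard basis of $k^p$. Define $x\in\Fg$ by
\[
x(e_a\otimes v)=e_{a-1}\otimes v,\qquad e_0=0 .
\]
Let $E\cong{\mathbb G}_{a(1)}$ be the subgroup of $G_1$ with Lie algebra $kx$. The orbit of $x$ is dense in the reduced variety $\CN=\{X\in\Fg\mid X^p=0\}$. Write $A=\bigoplus_iA_i$ for the coordinate ring of $\CN$, and $\ev\colon A\to k$ for evaluation at $x$. Let $\zeta\in\HHH^2(E,k)$ be the usual nonnilpotent class.

The following computation uses the method of \cite{BNPP}. We give the proof because we need all primes, and $p$ divides $N$.

\begin{prop}\label{cohomology}
The odd cohomology of $G_1$ vanishes, and $\HHH^{2i}(G_1,k)\cong A_i^{(1)}$. Restriction to $E$ sends $f\in A_i$ to $\ev(f)\zeta^i$.
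\end{prop}

\begin{proof}
Let $P$ be the parabolic subgroup with Levi factor $(GL_m)^p$, and take $\rho=(N-1,\dots,1,0)$. Choose a permutation $w$ so that each block of $w\rho$ consists of one residue class modulo $p$, in decreasing order. Then $\Sigma=\ind_B^P(w\cdot0)$ is a Steinberg module for the Levi factor. By the strong linkage principle \cite[II.6.13, II.6.15]{Jan}, $R\ind_P^G\Sigma\cong k[-\ell(w)]$.

Suppose that $w\cdot0+p\nu$ is a weight of $\Lambda^\bullet\Fu$, with $\nu$ dominant for the Levi factor. Then $w\rho+p\nu$ is $\rho$ minus a sum of distinct positive roots, so its entries lie between $0$ and $N-1$. They are strictly decreasing within each block, and different blocks have different residues. Hence they are a permutation of the entries of $\rho$, and $\nu=0$.

The weight $w\cdot0$ occurs once in $\Lambda^\bullet\Fu$, in degree $\ell(w)$. So the complex of Lemma \ref{steinberg}, with $M=k$, has dimension at most one. It is nonzero by \eqref{induce}, since $\HHH^0(G_1,k)\neq0$. Thus $\HHH^{\ell(w)+*}(P_1,\Sigma)\cong S(\Fu^*)^{(1)}$.

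By Mehta and van der Kallen \cite{MvdK}, the map $G\times^P\Fu\to\CN$ is a rational resolution. That is, $\ind_P^GS(\Fu^*)=A$ and the higher derived functors vanish. Now \eqref{induce} gives the isomorphism. It is linear over $S(\Fg^*)^{(1)}$, so the statement about $E$ follows by naturality.
\end{proof}

\begin{lemma}\label{vanish}
We have $\Ext^n_G(A_j,k)=0$ for $n>2j$.
\end{lemma}

\begin{proof}
For a weight $\nu$ put $|\nu|=\sum_a|\nu_a|$. By Donkin \cite{Do}, $A_j$ has a good filtration. Its factors $\nabla(\nu)$ satisfy $|\nu|\leq2j$. So it is enough to show that $\wfd\nabla(\nu)\leq|\nu|$. Here $\wfd M$ is the largest $n$ such that $\Ext^n_G(M,\nabla(\sigma))\neq0$ for some $\sigma$. This invariant is subadditive on tensor products \cite{FP1}.

Exterior powers of $V$ are Weyl modules. Hence the Koszul complex gives $\wfd S^dV\leq d$, by induction on $d$. If $\nu$ is a partition, then $\nabla(\nu)$ is a submodule of $\bigotimes_aS^{\nu_a}V$. The quotient has a good filtration by larger partitions of the same size. Downward induction gives the bound for partitions, and the same argument applies to $V^*$.

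In general, write $\nu=\nu^++\nu^-$ as the sum of its positive and negative parts. The kernel of the surjection $\nabla(\nu^+)\otimes\nabla(\nu^-)\to\nabla(\nu)$ has a good filtration. By the decomposition of mixed tensors in characteristic zero, its factors $\nabla(\nu')$ satisfy $|\nu'|\leq|\nu|-2$. Induction on $|\nu|$ finishes the proof.
\end{proof}

\begin{prop}\label{class}
Suppose that $i>0$ and that the $G_1$-module $\Omega^{2i}(k)$ lifts. Then there is a class $c_i\in\Ext^{2i}_G(A_i^{(1)},k)$ whose restriction to $E$ is $\zeta^i\otimes\ev$.
\end{prop}

\begin{proof}
Let $M$ be a lift, and let $\gamma_0\in\HHH^{2i}(G_1,M)$ be as in Lemma \ref{lift}. For $2\leq n\leq2i+1$, multiplication by $\gamma_0$ and Tate duality give isomorphisms of $G$-modules
\[
\HHH^{2i+1-n}(G_1,M)\ \cong\ \hExt^{1-n}_{G_1}(k,k)\ \cong\ \HHH^{n-2}(G_1,k)^*.
\]
So in the Lyndon--Hochschild--Serre spectral sequence, $d_n\gamma_0$ lies in a subquotient of $\HHH^n(G,\HHH^{n-2}(G_1,k)^*)$. This group is zero by Proposition \ref{cohomology} and Lemma \ref{vanish}. Hence $\gamma_0$ is the restriction of a class $\gamma\in\HHH^{2i}(G,M)$.

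By Lemma \ref{lift}, $\Hom_{G_1}(M,k)\cong A_i^{(1)}$. Let $c_i$ be the image of $\gamma$ under the resulting pairing $A_i^{(1)}\otimes M\to k$.
\end{proof}

\section{Syzygies of the trivial module}

We continue with the notation of the last section. Embed $H=GL_m$ in $G$ by $h\mapsto1\otimes h$, and let $K\subseteq H$ be a reductive subgroup defined over ${\mathbb F}_p$. The centralizer of $x$ is a semidirect product $Z=Z^+\rtimes H$, where $Z^+$ is block upper unitriangular.

Let $\tau$ be the cocharacter that acts on $e_a\otimes k^m$ with weight $p-a$. For a $G$-module $Q$, let $Q^+$ be the highest $\tau$-weight space. It is a $Z$-submodule on which $Z^+$ acts trivially, and it is a direct summand of $Q$ over $H$. We say that a class in the cohomology of $G_t$ or $H_t$ \emph{extends} if it is restricted from $G_tK$ or $H_tK$, respectively.

\begin{lemma}\label{spread}
Let $Q$ be a $G$-module, let $t\geq1$, and let $\eta\in\HHH^j(H_t,Q^+)^K$. There are finitely many classes $\xi_i\in\HHH^j(G_t,A_i\otimes Q)^K$ such that
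\[
\eta=\sum_i\ev(\xi_i|_{H_t})\quad\text{in }\HHH^j(H_t,Q).
\]
The degrees $i$ can all be taken arbitrarily large.
\end{lemma}

\begin{proof}
For $X\in\CN$ define an endomorphism $g_X$ of $V$ by
\[
g_X(e_a\otimes v)=X^{p-a}(e_p\otimes v).
\]
Then $g_x=1$ and $g_Xx=Xg_X$. Also, $X\mapsto g_X$ commutes with conjugation by $H$. The function $f(X)=\det g_X$ is homogeneous and $H$-invariant, with $f(x)=1$. Let $Y$ be the affine open set where $f\neq0$. It lies in the orbit $G/Z$. Its inverse image $\widetilde Y$ in $G$ is isomorphic to $Y\times Z$ by $(X,z)\mapsto g_Xz$, and this isomorphism is $H$-equivariant for conjugation.

The module $k[\widetilde Y]$ is injective for left translation by $G_t$ and for right translation by $Z$. Its $G_t$-invariants are $k[Y]^{(t)}\otimes\ind_{Z_t}^Zk$. Computing $\HHH^*(G_t\times Z,k[\widetilde Y]\otimes Q)$ in the two possible orders gives an $H$-equivariant isomorphism
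\[
\HHH^j(G_t,k[Y]\otimes Q)\ \cong\ k[Y]^{(t)}\otimes\HHH^j(Z_t,Q).
\]
Restricting to $Z_t$ and applying $\ev$ on the left corresponds to evaluating at $x$ on the right.

Inflate $\eta$ to $Z_t$, and regard it as a constant section on the right. This section is $K$-invariant. Now $k[Y]=A[f^{-1}]$, and $f^{p^t}$ is invariant under $G_tK$. So after multiplication by any sufficiently high power of $f^{p^t}$, the section comes from $\HHH^j(G_t,A\otimes Q)^K$. Let the $\xi_i$ be the homogeneous components of this class. A further power of $f^{p^t}$ raises all of their degrees without changing their values at $x$.
\end{proof}

\begin{prop}\label{descent}
Suppose that the $G_1$-module $\Omega^n(k)$ lifts for all large $n$. Let $Q$ be a $G$-module and $t\geq1$. Assume one of the following.
\begin{itemize}
\item[(a)] Every $K$-invariant class in $\HHH^*(G_{t+1},Q^{(1)})$ extends.
\item[(b)] The module $Q^{(1)}$ is simple over $G_{t+1}$, and the $G_{t+1}$-module $\Omega^n(k)$ lifts for all large $n$.
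\end{itemize}
Then every $K$-invariant class in $\HHH^*(H_t,Q^+)$ extends.
\end{prop}

\begin{proof}
Let $\eta\in\HHH^j(H_t,Q^+)^K$, and choose the $\xi_i$ as in Lemma \ref{spread}, with all $i$ large. Since $Q^+$ is an $H$-summand of $Q$, it suffices to show that each $\eta_i=\ev(\xi_i|_{H_t})$ extends. Put $r=t+1$. With $c_i$ as in Proposition \ref{class}, form the $K$-invariant class
\[
\xi=c_i\circ F^*\xi_i\ \in\ \HHH^{2i+j}(G_r,Q^{(1)}).
\]
Pull $\xi$ back along the multiplication map $E\times H_r\to G_r$. The Frobenius map kills $E$, so the K\"unneth formula applies and gives
\begin{equation}\label{leading}
\xi|_{E\times H_r}=\zeta^i\otimes F^*\eta_i+(\text{terms of degree less than $2i$ in $E$}).
\end{equation}

We claim that $F^*\eta_i$ extends to $H_rK$. In case (a), the class \eqref{leading} comes from $E\times H_rK$. Hence so does each of its K\"unneth components, and the claim follows.

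In case (b), let $n=2i+j$ and let $M$ be a lift of the $G_r$-module $\Omega^n(k)$. By Lemma \ref{lift}, $\xi=\phi\gamma_0$ for a $G_rK$-homomorphism $\phi\colon M\to Q^{(1)}$. Consider the spectral sequence
\[
\HHH^a(H,\HHH^b(E,M))\ \Longrightarrow\ \HHH^{a+b}(E\times H,M).
\]
For $b>0$ the $H$-module $\HHH^b(E,M)$ is one dimensional, so it has no higher cohomology. The finite dimensional module $M^E$ has no cohomology in large degrees \cite{FP1}. Therefore, for large $d$, there is a class $\gamma\in\HHH^{n+2d}(E\times H,M)$ whose restriction to $E$ is $\zeta^d\gamma_0$.

Because $\gamma_0$ is a stable isomorphism over $E\times H_r$, we have $\gamma|_{E\times H_r}=u\gamma_0$ for some $u\in\HHH^{2d}(E\times H_r,k)$. Moreover, $u|_E=\zeta^d$. It follows that $u\xi$ is the restriction of the class $\phi\gamma$, which is defined on $E\times H_rK$. By \eqref{leading}, the component of $u\xi$ of degree $2d+2i$ in $E$ is $\zeta^{d+i}\otimes F^*\eta_i$. This proves the claim.

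It remains to remove the twist. Let $\St_1$ be a Steinberg module for $H$. The Frobenius contraction $\Hom_{H_1}(\St_1,\St_1\otimes-)$ (see \cite{GK}) is an exact functor from $H_rK$-modules to $H_tK$-modules. It is a left inverse to $F^*$, and it commutes with restriction to the Frobenius kernels. Applied to an extension of $F^*\eta_i$, it yields an extension of $\eta_i$.
\end{proof}

The next lemma lets us state the main theorem for simple groups.

\begin{lemma}\label{sl-gl}
Let $n>0$. If $\Omega^n(k)$ lifts from $(SL_N)_r$ to $SL_N$, then $\Omega^n(k)$ lifts from $(GL_N)_r$ to $GL_N$.
\end{lemma}

\begin{proof}
Let $M$ be a lift to $SL_N$. It is indecomposable, so the center acts on it by a character. The center acts by the same character on the invariant class $\gamma_0$, so that character is trivial. Thus $M$ is a $GL_N$-module on which the scalars act trivially, and $\gamma_0$ is $GL_N$-invariant.

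The quotient $(GL_N)_r/(SL_N)_r$ is diagonalizable. Hence $\gamma_0$ is defined over $(GL_N)_r$, and it is a stable isomorphism there. Since $M$ has no projective summand, it is $\Omega^n(k)$.
\end{proof}

\begin{thm}\label{main}
Let $p$ be any prime. For at least one pair $(N,r)$ in the list
\[
(3p,1),\quad(3p^2,1),\quad(3p^3,1),\quad(3p^4,1),\quad(3p^4,5),
\]
there are infinitely many $n>0$ such that the endotrivial $(SL_N)_r$-module $\Omega^n(k)$ does not lift to $SL_N$.
\end{thm}

\begin{proof}
Suppose, to the contrary, that for each pair $\Omega^n(k)$ lifts for all large $n$. By Lemma \ref{sl-gl}, the same is true for the general linear groups. Put $G(s)=GL_{3p^s}$ for $0\leq s\leq4$. Embed $G(s-1)$ in $G(s)$ as above, and let $K=SL_3\subset G(0)$.

Let $T$ and $j=q-2>0$ be as in Proposition \ref{invariant}, and regard $T$ as a $GL_3$-module. The group $GL_3/K$ acts on the nonzero space $\HHH^j(K_1,T)^K$. The quotient $G(0)_1/K_1$ is diagonalizable of order $p$. Hence there is a residue class modulo $p$ such that
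\begin{equation}\label{nonzero}
\HHH^j\bigl(G(0)_1,\,T\otimes{\det}^c\bigr)^K\neq0
\end{equation}
for every integer $c$ in that class.

We now build a dominant weight $\lambda$ of $G(4)$ from $p^4$ consecutive blocks of length three. The module $T$ has at most $p^4$ tensor factors. For each factor $V$ take a block of the form $(y+1,y,y)$, and for each factor $V^*$ take a block of the form $(y,y,y-1)$. Let the remaining blocks be constant. Choose the gaps between consecutive blocks to be zero, except that the first gap may be any integer from $0$ to $p-1$. Then $\lambda$ is restricted.

Define $Q_4=L(\lambda)$ and $Q_{s-1}=(Q_s)^+$, a module for $G(s-1)$. By Smith's theorem \cite{Sm}, the top layer of a simple module is the simple module of the same highest weight for the Levi subgroup. The operation $Q\mapsto Q^+$ commutes with tensor products and Frobenius twists. So $Q_0$ is the tensor product of the simple $GL_3$-modules given by the blocks of $\lambda$. That is, $Q_0\cong T\otimes{\det}^c$. By varying the first gap, we arrange that \eqref{nonzero} holds.

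Consider the assertion
\[
(*_s)\qquad\text{every $K$-invariant class in }\HHH^*\bigl(G(s)_{s+1},Q_s^{(s)}\bigr)\text{ extends.}
\]
The module $Q_4^{(4)}$ is simple over $G(4)_5$. Hence Proposition \ref{descent}(b), with $t=4$ and $Q=Q_4^{(3)}$, proves $(*_3)$. For $s=3,2,1$, Proposition \ref{descent}(a), with $t=s$ and $Q=Q_s^{(s-1)}$, shows that $(*_s)$ implies $(*_{s-1})$.

Thus $(*_0)$ holds, and a nonzero class in \eqref{nonzero} extends to $G(0)_1K$. Its restriction to $K_1$ is nonzero, because $G(0)_1/K_1$ is diagonalizable. But this restriction comes from $\HHH^j(K,T)$, which vanishes because $T$ is tilting. This contradiction proves the theorem.
\end{proof}

\section{Lifting in large characteristic}

In this section $G$ is simple and simply connected, and $\alpha_0$ is the highest short root. We use two results of Andersen, Jantzen and Soergel \cite{AJS}. First, for a fixed root system, the Lusztig character formula holds for all restricted weights once $p$ is large enough. Second, if $p>h$ and the formula holds, then the regular blocks of $G_1$ have Koszul gradings \cite[Section 18]{AJS}. The point of the proof below is to make such a grading $G$-stable. The method is the usual one for conjugating Levi factors (cf. \cite{Mc}).

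\begin{thm}\label{positive}
Assume that $p\geq3h-3$ and that the Lusztig character formula holds for all restricted weights. Let $L$ be a simple $G_1$-module in a regular block. Then the minimal projective resolution of $L$ is the restriction of a complex of $G$-modules, and $\Omega^n(L)$ lifts for every $n\in{\mathbb Z}$. In particular, this holds for $L=k$.
\end{thm}

\begin{proof}
The projective indecomposable modules $Q_1(\lambda)$ of the block lift to $G$-modules of highest weight $2(p-1)\rho+w_0\lambda$ \cite[II.11.11]{Jan}. Let $Q$ be their direct sum, and put $\CB=\End_{G_1}(Q)^{op}$. The group $G/G_1$ acts on $\CB$ by algebra automorphisms $\sigma(g)$. These fix the span $\CB_0$ of the projections onto the summands. The Morita equivalence $Q\otimes_\CB-$ takes equivariant $\CB$-modules to $G$-modules.

A composition factor $L(\nu)$ of $\CB$ corresponds to a composition factor $L(\mu+p\nu)$ of some $Q_1(\lambda)$, with $\mu$ restricted. Hence $p\langle\nu,\alpha_0^\vee\rangle\leq2(p-1)(h-1)$, and so $\langle\nu,\alpha_0^\vee\rangle\leq2h-3$.

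Choose a Koszul grading $\CB=\bigoplus_d\CB_d$ with the given $\CB_0$. It identifies $\CB$ with the graded algebra of its radical filtration. So $\sigma$ induces a second action $\sigma_0$ on $\CB$, which preserves degrees. For $d\geq1$, let $\CU_d$ be the group of automorphisms $u$ of $\CB$ that fix $\CB_0$ and satisfy $(u-1)\CB_1\subseteq\CB_{>d}$. Taking leading terms gives a homomorphism
\[
\CU_d\longrightarrow\Hom_k(\CB_1,\CB_{d+1})
\]
with kernel $\CU_{d+1}$. Conjugation by the grading automorphisms rescales leading terms by arbitrary nonzero scalars. Therefore the image $D_d$ is a linear subspace, and it is a $G$-submodule under $\sigma_0$.

The dominant weights $\nu$ of $D_d$ satisfy $\langle\nu,\alpha_0^\vee\rangle\leq4h-6$. If $\HHH^1(G,L(\nu))\neq0$, then $\nu$ is nonzero and linked to zero. This forces $\nu\geq(p-h+1)\alpha_0$, and so
\[
\langle\nu,\alpha_0^\vee\rangle\geq2(p-h+1)\geq4h-4.
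\]
Consequently, $\HHH^1(G,D_d)=0$.

The map $g\mapsto\sigma(g)\sigma_0(g)^{-1}$ is a cocycle with values in $\CU_1$. If it has values in $\CU_d$, then its leading term is a rational cocycle in $D_d$, and hence a coboundary. After conjugating $\sigma$ by an element of $\CU_d$, we may then assume that it has values in $\CU_{d+1}$. Finitely many steps show that $\sigma$ is conjugate to $\sigma_0$. Thus $\CB$ has a $G$-stable Koszul grading.

The minimal resolution of a simple $\CB$-module is the Koszul complex. It is constructed functorially from $\CB_1$ and the quadratic relations, so it is $G$-equivariant. This proves the theorem for $n\geq0$. The case $n<0$ follows by duality.
\end{proof}

\section{Open problems}

We end with three questions that the methods above leave unanswered.

\vskip .25cm
\noindent
(1) Fix a root system of rank at least two and an integer $r\geq2$. Do all syzygies of the trivial $G_r$-module lift when $p$ is large? In Theorem \ref{main} the rank grows with $p$, while Theorem \ref{positive} concerns only $r=1$.

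\vskip .25cm
\noindent
(2) Suppose that $p\geq3h-3$ and that the Lusztig character formula fails. Must some syzygy of the trivial $G_1$-module fail to lift?

\vskip .25cm
\noindent
(3) For $SL_3$ and $p=2$, determine all pairs $(m,n)$ for which $\Omega^n(V^{\otimes m})$ lifts. The proof of Theorem \ref{sl3} suggests that the answer depends on whether the derived sections of certain line bundles on $G/B$ split as complexes of $G$-modules.

\end{document}
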